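\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bc}{\overline{B}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{\bfseries\scshape Sharp growth conditions for escape along filling disks and singular directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Zheng and Ding showed that if $f$ is meromorphic and $T(r,f)/(\log r)^5\to\infty$, then some point of the Julia set escapes through a sequence of filling disks. We lower the exponent $5$ to $3$, and to $2$ if $f$ has a deficient value, and we obtain disks of larger index. Both growth conditions are best possible. For a transcendental entire function we prove, with no growth condition, that some fast escaping point of the Julia set follows the singular directions. This answers a question of Zheng and Ding.
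\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification:} 37F10, 30D05, 30D35.

\vspace{.08in}\noindent\textbf{Keywords}: Meromorphic function; Escaping set; Julia direction; Borel direction; Filling disk.

\section{Introduction and Main Results}

Iteration theory studies the orbits that tend to the essential singularity of a meromorphic function. The theory of argument distribution studies the places near that singularity where almost all values are taken. In this paper we determine how much growth is needed to ensure that an orbit can stay in those places. We first fix the notation.

Let $f$ be a transcendental meromorphic function, $f^n$ its $n$-th iterate, $J(f)$ its Julia set and $I(f)=\{z: f^n(z)\to\infty\}$ its escaping set; see \cite{Ber,BR}. For $a\in I(f)$, let $\Theta(a)$ be the set of limit points of $\{\arg f^n(a)\}$ in $\mathbb R/2\pi\mathbb Z$. We use the standard notation $T(r,f)$, $m(r,f)$, $n(r,f)$, $N(r,f)$, $\delta(b,f)$ of Nevanlinna theory \cite{Hayman}. A value $b\in\hat\C$ is deficient if $\delta(b,f)>0$, and $\lambda(f)$ is the lower order of $f$. We write $B(z,r)$ and $\Bc(z,r)$ for open and closed disks, and
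$$\chi(a,b)=\frac{|a-b|}{\sqrt{1+|a|^2}\sqrt{1+|b|^2}},\qquad Z_\eps(\theta)=\{z:|\arg z-\theta|<\eps\}.$$
The number of $b$-points of $f$ in $Z_\eps(\theta)\cap B(0,r)$ is $n(r,Z_\eps(\theta),f=b)$, and $N(r,Z_\eps(\theta),f=b)$ is the corresponding integrated counting function.

\begin{definition}
We call $\theta$ a Julia direction of $f$ if each $Z_\eps(\theta)$ contains infinitely many $b$-points for all but at most two $b\in\hat\C$. We call it a Borel direction of order $\sigma\in(0,\infty]$ if, for each $\eps>0$ and all but at most two $b$,
$$\limsup_{r\to\infty}\frac{\log^+N(r,Z_\eps(\theta),f=b)}{\log r}\ge\sigma.$$
\end{definition}

\begin{definition}
A disk is a filling disk of $f$ with index $m$ if the values that $f$ takes fewer than $m$ times in it lie in two spherical disks of radius $e^{-m}$. Filling disks $B(z_n,\eps_n|z_n|)$ with indices $m_n$ form a \emph{filling sequence} if $z_n\to\infty$, $\eps_n\to0$ and $m_n\to\infty$.
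\end{definition}

For a filling sequence, every limit point of $\{\arg z_n\}$ is a Julia direction. The link with iteration was found by Qiao \cite{Qiao}.

\begin{lettertheorem}
If $0<\lambda(f)<\infty$ and $\log T(2r,f)=O(\log T(r,f))$, then for some $a\in I(f)\cap J(f)$ the set $\Theta(a)$ consists of Borel directions of order $\lambda(f)$.
\end{lettertheorem}

Zheng and Ding \cite{ZD} removed the regularity assumption and admitted functions of order zero. We quote their results from the arXiv version.

\begin{lettertheorem}\label{thmB}
If $T(r,f)/(\log r)^5\to\infty$, then there are $a\in I(f)\cap J(f)$, numbers $R_{n+1}>R_n^3$ and points $z_n\to\infty$ with $|z_n|\le3R_n$, such that $B(z_n,8\pi|z_n|/\log\log R_n)$ contains $f^n(a)$ and is a filling disk with index
$$c\,\frac{T(R_n,f)}{(\log\log R_n)^2(\log R_n)^3},$$
where $c>0$ is an absolute constant.
\end{lettertheorem}

Our main result is the following.

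\begin{theorem}\label{main}
There is an absolute constant $c^*>0$ with the following property. Let $f$ be a transcendental meromorphic function, let $1/r\le\eps(r)\to0$ as $r\to\infty$, and set
$$m_\eps(r)=c^*\,\frac{\eps(r)^2\,T(r,f)}{(\log r)^2}.$$
Assume that either
\begin{itemize}
\item[\rm(a)] $m_\eps(r)/\log r\to\infty$, or
\item[\rm(b)] $m_\eps(r)\to\infty$ and $f$ has a deficient value.
\end{itemize}
Then there is $a\in I(f)\cap J(f)$ such that each $f^n(a)$ lies in a filling disk $B(z_n,\eps(R_n)|z_n|)$ with index $m_\eps(R_n)$, where $R_{n+1}\ge R_n^4$ and $R_n\ge|z_n|\to\infty$.
\end{theorem}

The choice $\eps(r)=8\pi/\log\log r$ gives Theorem \ref{thmB}, with an index larger by a factor of order $\log R_n$. If we let $\eps(r)$ tend to $0$ slowly, we obtain an orbit in $I(f)\cap J(f)$ that runs through a filling sequence whenever
\begin{equation}\label{three}
\lim_{r\to\infty}\frac{T(r,f)}{(\log r)^3}=\infty,
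\end{equation}
or
\begin{equation}\label{two}
\lim_{r\to\infty}\frac{T(r,f)}{(\log r)^2}=\infty\quad\text{and $f$ has a deficient value.}
\end{equation}
Note that $\infty$ is a deficient value of every transcendental entire function.

Zheng and Ding also constructed orbits that accumulate at all Borel directions, for functions of positive lower order. Under a regularity condition on $T(r,f)$ they constructed slowly escaping orbits along singular directions. One orbit can have both properties, and for entire functions no growth is required.

\begin{theorem}\label{slow}
Let $f$ be a transcendental meromorphic function that is entire, or satisfies \eqref{three}, or satisfies \eqref{two}. Let $E$ be the set of all its Julia directions, and let $b_n\to+\infty$. Then there is $a\in I(f)\cap J(f)$ with $\Theta(a)=E$ and $|f^n(a)|\le b_n$ for all large $n$.

If $\lambda(f)>0$, the same holds for every closed set $E$ of Julia directions that contains the Borel directions of order $\lambda(f)$.
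\end{theorem}

For entire $f$, let $M(r)=M(r,f)$ be the maximum modulus and $M^n$ its $n$-th iterate. The fast escaping set $A(f)$ consists of those $z$ for which there is an $l$ with $|f^{n+l}(z)|\ge M^n(R)$ for all $n\ge0$. It is independent of the large number $R$, and it meets $J(f)$; see \cite{BH,RSfast}. Zheng and Ding asked whether a fast escaping orbit can follow singular directions. They noted that it can if $\log M(er)>d\log M(r)$ with $d>1$. We show that it always can.

\begin{theorem}\label{fast}
Every transcendental entire function $f$ has a point $a\in A(f)\cap J(f)$ such that every $\theta\in\Theta(a)$ is a Julia direction and, if $0<\lambda(f)\le\infty$, a Borel direction of order $\lambda(f)$.
\end{theorem}

Finally, \eqref{three} and \eqref{two} are sharp. In neither of them does a large positive lower bound suffice, and the limits cannot be replaced by upper limits.

\begin{theorem}\label{sharp}
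Let $N$ be a positive integer.
\begin{itemize}
\item[\rm(i)] There is a meromorphic $f$ with $T(r,f)\sim\frac{2N-1}{6\pi^2}(\log r)^3$ that has a filling sequence, but has no $a\in I(f)$ for which $\Theta(a)$ consists of Julia directions. In particular, no orbit runs through a filling sequence.
\item[\rm(ii)] There is an entire $f$ with $T(r,f)\sim\frac N2(\log r)^2$ that has no filling sequence.
\item[\rm(iii)] There is an entire $f$ of infinite order none of whose orbits runs through a filling sequence.
\end{itemize}
\end{theorem}

The exponent $3$ has occurred before in a problem without iteration. Rossi \cite{Rossi} showed that $\limsup T(r,f)/(\log r)^3=\infty$ is the sharp condition for filling disks with rational functions as targets; see also Fenton and Rossi \cite{FR}.

As in \cite{ZD}, we prove Theorem \ref{main} by building a chain of sets each of which covers the next, treating disks with poles separately. The difficulty is that the image of one disk may miss a small part of the next. In \cite{ZD} this is handled by a translation of $f$. We show instead that the missed part can be discarded (Lemma \ref{key}). Theorem \ref{fast} is proved differently, by pulling back pairs of points.

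\section{Proof of Theorem \ref{main}}

\subsection{Some Lemmas}

The letters $c$ and $C$ denote positive constants that may change from line to line. Write $f=f_1/f_2$, where $f_1,f_2$ are entire without common zeros, and set
$$U=\log\max\{|f_1|,|f_2|\},\qquad \mu=\frac1{2\pi}\Delta U,\qquad S(r)=\mu(\Bc(0,r)).$$
The measure $\mu$ is supported on $\{|f|=1\}$. Away from the poles it is the Riesz measure of $\log^+|f|$. Jensen's formula gives Cartan's identity
\begin{equation}\label{cartan}
T(R,f)-T(r,f)=\int_r^R\frac{S(x)}x\,dx.
\end{equation}
If $f$ is analytic on $\Bc(z,s)$, it also gives
\begin{equation}\label{jensen}
\int\log^+\frac{s}{|\xi-z|}\,d\mu(\xi)\le\max_{|\xi-z|=s}\log^+|f(\xi)|.
\end{equation}

\begin{lemma}[{\cite[Lemma 1]{RSslow}}]\label{chain}
Let $X_n\subset\C$, $n\ge0$, be compact sets that meet $J(f)$ and satisfy $f(X_n)\supset X_{n+1}$. Then there is $a\in J(f)$ with $f^n(a)\in X_n$ for all $n$.
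\end{lemma}

The next lemma is a form of the classical estimate of Valiron and Milloux; compare \cite[Chapter 3]{Yang}.

\begin{lemma}\label{fill}
There is an absolute constant $C_0$ with the following property. If three values with mutual spherical distances at least $d$ are taken $p$ times in total in $B(z,2s)$, then
$$\mu(\Bc(z,s))\le C_0\bigl(p+1+\log(1/d)\bigr).$$
Hence, if $m\ge1$ and $\mu(\Bc(z,s))>5C_0m$, every disk containing $B(z,2s)$ is a filling disk with index $m$.
\end{lemma}

\begin{proof}
We may take $z=0$ and $s=1/2$. Represent the three values by unit vectors $v_1,v_2,v_3\in\C^2$ and put
$$\mathcal Lv=\bigl(\det(v,v_1)\det(v_2,v_3),\ \det(v,v_3)\det(v_2,v_1)\bigr).$$
Then $\|\mathcal L\|\le\sqrt2$ and $|\det\mathcal L|\ge d^3$. So $U_1=\log\|\mathcal L(f_1,f_2)\|$ satisfies $|U-U_1|\le\log(2/d^3)$.

The quotient $g$ of the coordinates of $\mathcal L(f_1,f_2)$ takes $0,1,\infty$ altogether $p$ times in $B(0,1)$. The Riesz mass $\mathcal A(r)$ of $U_1$ in $B(0,r)$ is the normalized spherical area covered by $g$. Let $\ell(r)$ be the spherical length of the image of $|z|=r$. Ahlfors' second fundamental theorem \cite[Chapter 5]{Hayman} gives $\mathcal A(r)\le p+C\ell(r)$ for $r<1$, and $\ell^2\le C\mathcal A'$ by the Cauchy--Schwarz inequality. Thus $(\mathcal A-p)^2\le C\mathcal A'$ wherever $\mathcal A>p$, and integration over $[3/4,1)$ yields $\mathcal A(3/4)\le p+C$.

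Fix a smooth $\varphi$ with $0\le\varphi\le1$, supported in $B(0,3/4)$ and equal to $1$ on $\Bc(0,1/2)$. The first assertion follows from
$$\mu(\Bc(0,1/2))\le\mathcal A(3/4)+\frac1{2\pi}\iint(U-U_1)\Delta\varphi\,dx\,dy.$$
If a disk is not a filling disk with index $m$, then three values with mutual distances at least $e^{-m}$ are each taken fewer than $m$ times in it. This gives the second assertion.
\end{proof}

We use Schottky's theorem in the following form. If $g$ is analytic and omits $0$ and $1$ in $B(z,2s)$, then $\log^+|g(\xi')|\le C(1+\log^+|g(\xi)|)$ for $\xi,\xi'\in B(z,s)$, with $C$ absolute.

\begin{lemma}\label{cover}
Let either $X=\Bc(z,4s)$ and $Y=\Bc(z,3s)$, or
$$X=\{\xi:s/2\le|\xi-z|\le4s\}\quad\text{and}\quad Y=\{\xi:s\le|\xi-z|\le3s\}.$$
Let $f$ be analytic on $X$ and let $W\ge2$. If $\min_Y|f|\le1$ and $\max_Y\log|f|\ge C_1\log W$, where $C_1$ is a suitable absolute constant, then $\Bc(0,W)\setminus f(X)$ has diameter at most $1/W$.
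\end{lemma}

\begin{proof}
Suppose that $w_1,w_2\in\Bc(0,W)$ are omitted on $X$ and $|w_1-w_2|>1/W$. Then $g=(f-w_1)/(w_2-w_1)$ omits $0$ and $1$, and $\min_Y|g|\le2W^2$. Schottky's theorem, applied along a chain of boundedly many disks, gives $\log^+|g|\le C\log W$ on $Y$. Since $|f|\le W+2W|g|$, this is impossible if $C_1$ is large.
\end{proof}

From now on in this section we assume the hypotheses of Theorem \ref{main}. For large $R$ put
$$t=\log R,\qquad T=T(R,f),\qquad \eta=\eps(R)/50,\qquad Q(z)=\Bc(z,\eta|z|),$$
and write $jQ(z)=\Bc(z,j\eta|z|)$. In both (a) and (b) we have $m_\eps(R)\to\infty$, that is,
\begin{equation}\label{small}
t/\eta^2=o(T/t)\qquad(R\to\infty).
\end{equation}
An \emph{$R$-disk} is a filling disk $B(z,\eps(R)|z|)$ with index $m_\eps(R)$ and $|z|\le R$. Since $f$ has bounded valence on bounded sets, $R$-disks tend to $\infty$ with $R$.

Call a point $z$ with $1\le|z|\le R$ \emph{heavy} if $\mu(Q(z))>5C_0m_\eps(R)$. By Lemma \ref{fill}, a heavy point is the centre of an $R$-disk. Any subset of $\{x\le|z|\le y\}$ is covered by at most $C\eta^{-2}\log(ey/x)$ disks $Q(z)$ centred in that subset, with $C$ absolute. We can therefore fix an absolute $c^*$ so small that
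\begin{equation}\label{heavy}
\begin{gathered}
\text{every Borel set $Y\subset\{1\le|z|\le R\}$ with $\mu(Y)\ge T/(4t)$}\\
\text{contains a heavy point.}
\end{gathered}
\end{equation}

\begin{lemma}\label{key}
Assume that for all large $R$ no $R$-disk contains a pole. Then for all large $R$ and every $w\in\Bc(0,\sqrt R)$ there is a compact subset $X$ of an $R$-disk such that
$$\dist(w,X)>R^{-51}\quad\text{and}\quad\operatorname{diam}\bigl(\Bc(0,R^{600})\setminus f(X)\bigr)\le R^{-600}.$$
\end{lemma}

\begin{proof}
Put $V=\Bc(w,10\eta|w|)$ and $L=600C_1$. We shall apply Lemma \ref{cover} with $W=R^{600}$. All estimates below are uniform in $w$.

If $z\notin V$ and $|z|\ge1$, then $|z-w|>5\eta|z|$, so $\dist(w,4Q(z))>\eta>R^{-51}$. If $z$ is heavy, then $Q(z)$ contains a point where $|f|=1$. Hence $X=4Q(z)$ has the required properties as soon as
\begin{equation}\label{goal}
z\notin V,\qquad z\text{ is heavy},\qquad\max_{3Q(z)}\log|f|\ge Lt.
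\end{equation}
We distinguish three cases.

{\bf Case A.} $\mu(V)\ge T/(4t)$. Since $T/t\to\infty$, we have $|w|\ge1$. By Lemma \ref{fill}, $D=B(w,50\eta|w|)$ is an $R$-disk. So $D$ contains no pole, and its radius is at least $1/R$.

Apply the Poisson--Jensen formula in $B(0,\rho)$ with $\rho=4\sqrt R$. Since $n(\rho,f)\le T/\log(R/\rho)$, we get
$$\log|f(z)|\le3m(\rho,f)+n(\rho,f)\log(2\rho R^2)\le9T\qquad(|z-w|\le R^{-2}).$$
By \eqref{jensen},
$$\mu(\Bc(w,R^{-50}))\le\frac{9T}{48t}<\mu(V).$$
Hence the largest distance $s$ from $w$ to a point of $V\cap\supp\mu$ exceeds $R^{-50}$. The circle $|z-w|=s$ contains a point where $|f|=1$. By \eqref{jensen} and \eqref{small},
$$\max_{|z-w|=3s}\log|f|\ge\mu(V)\log3\ge Lt.$$
By Lemma \ref{cover}, the set $X=\{s/2\le|z-w|\le4s\}\subset D$ is as required.

{\bf Case B.} Some $z\notin V$ with $1\le|z|\le R$ has $\mu(Q(z))>\max\{Lt,5C_0m_\eps(R)\}$. Then \eqref{goal} follows from \eqref{jensen}.

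{\bf Case C.} Neither Case A nor Case B occurs. By \eqref{cartan}, the set $Y=\{1\le|z|\le R\}\setminus V$ has measure at least $(3/4-o(1))T/t$, so it contains a heavy point. Since Case B fails, we conclude that $5C_0m_\eps(R)<Lt$ and
\begin{equation}\label{spread}
\mu(Q(z))\le Lt\qquad(z\in Y).
\end{equation}
Under (a) this case is thus impossible for large $R$. So assume (b), and let $b$ be a deficient value.

Define $r_1$ by $T(er_1,f)=T/(4t)$. Then $r_1\to\infty$ with $R$, and $S(r_1)\le T/(4t)$ by \eqref{cartan}. By \eqref{spread} and \eqref{small}, the parts of $Y$ in the annuli $R/4\le|z|\le R$ and $|w|/10\le|z|\le10|w|$ have measure $O(t/\eta^2)=o(T/t)$. So \eqref{heavy} gives a heavy point $z\in Y$ outside these two annuli with $r:=|z|>r_1$. The annulus $\Omega=\{r/4<|\xi|<4r\}$ then lies in $Y$.

Put $h=f_2$ if $b=\infty$, and $h=(f_1-bf_2)/(1+|b|)$ otherwise. Set
$$v=U-\log|h|,\qquad P(\zeta)=\int_\Omega\log\frac{8r}{|\zeta-\xi|}\,d\mu(\xi).$$
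Then $v\ge0$ and $v=-\log\chi(f,b)+O(1)$. Since $b$ is deficient and $T(3r,f)\ge T/(4t)$, the mean of $v$ over $|\xi|=3r$ is at least $cT/t$.

The function $v+P$ is nonnegative and superharmonic in $\Omega$. Seen from a point of $2Q(z)$, the harmonic measure of $\{r/2<|\xi|<3r\}$ on its outer circle is at least an absolute constant times angular measure. Therefore $v+P\ge cT/t$ on $2Q(z)$. By Lemma \ref{fill}, there is $\zeta\in2Q(z)$ with $\chi(f(\zeta),b)\ge1/2$. At this point $v(\zeta)=O(1)$, and so
$$\frac{cT}t\le P(\zeta)=\int\log^+\frac{\eta r}{|\zeta-\xi|}\,d\mu(\xi)+\int_{\eta r}^{8r}\mu\bigl(\Omega\cap\Bc(\zeta,x)\bigr)\frac{dx}x.$$
By \eqref{spread}, $\mu(\Omega\cap\Bc(\zeta,x))\le CLt\,(x/(\eta r))^2$ for $x\ge\eta r$. So the last integral is $O(t/\eta^2)=o(T/t)$. The disk $\Bc(\zeta,\eta r)\subset3Q(z)$ contains no pole. Thus \eqref{jensen} gives $\max_{3Q(z)}\log|f|\ge cT/t\ge Lt$, and \eqref{goal} holds.
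\end{proof}

\subsection{Proof of Theorem \ref{main}}

We construct large numbers $R_n$ with $R_{n+1}\ge R_n^4$, and compact subsets $X_n$ of $R_n$-disks, such that
\begin{equation}\label{ladder}
\begin{gathered}
f(X_n)\supset X_{n+1},\text{ and $\hat\C\setminus f(X_n)$ lies in two spherical disks}\\
\text{whose radii tend to $0$ as $n\to\infty$.}
\end{gathered}
\end{equation}

Suppose first that there are $R$-disks containing poles for arbitrarily large $R$. In each of them take a slightly smaller closed disk $X$ with a pole in its interior. Since $f$ is open, we may choose $X$ so that $f(X)$ contains the complement of two open spherical disks of radius $2e^{-m_\eps(R)}$. The set $f(X)$ is a neighbourhood of $\infty$, so it contains every $R'$-disk for all large $R'$. A sufficiently sparse sequence of these disks $X$ satisfies \eqref{ladder}.

Otherwise Lemma \ref{key} applies. Take a large $R_0$ and use the lemma with $w=0$ to obtain $X_0$. Given $X_n$, choose $w_n$ with
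$$f(X_n)\supset\Bc(0,R_n^{600})\setminus\Bc(w_n,R_n^{-600}).$$
If $|w_n|>R_n^5$, apply the lemma with $R_{n+1}=R_n^4$ and $w=0$. If $|w_n|\le R_n^5$, apply it with $R_{n+1}=R_n^{10}$ and $w=w_n$. In both cases the resulting set $X_{n+1}$ lies in $B(0,2R_{n+1})$ and misses $\Bc(w_n,R_n^{-600})$. So \eqref{ladder} holds.

Fix three finite points of $J(f)$. For large $n$, the set $f(X_n)$ contains one of them, and so $X_n$ meets $J(f)$. We discard finitely many $X_n$ and apply Lemma \ref{chain}. \qed

\section{Proofs of Theorems \ref{slow} and \ref{fast}}

\subsection{Some Lemmas}

In this subsection $f$ is a transcendental entire function, so $\mu$ is the Riesz measure of $\log^+|f|$ and $S(r)\to\infty$.

\begin{lemma}\label{growth}
For $0<\tau<1$ there are $k>1$ and $q>1$ with the following property. If $g$ is entire, $z\ne0$ and $|g|\le1$ on $B(z,\tau|z|)$, then $T(k|z|,g)\ge qT(|z|,g)$.
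\end{lemma}

\begin{proof}
Put $x=|z|$. The disk contains an arc of $|\xi|=x$ of angle $2\tau$. Hence
$$T(x,g)\le\Bigl(1-\frac\tau\pi\Bigr)\log^+M(x,g)\le\Bigl(1-\frac\tau\pi\Bigr)\frac{k+1}{k-1}\,T(kx,g),$$
and it suffices to take $k$ large.
\end{proof}

Let $E_0$ be the set of those $\theta$ for which
$$\limsup_{r\to\infty}\frac{\mu(Z_\eps(\theta)\cap\Bc(0,r))}{S(r)}>0\quad\text{for every }\eps>0.$$
These directions are an unintegrated analogue of Zheng's $T$ directions; see \cite{GZN}. Put $G_\eps=\{0\}\cup\{z:\dist(\arg z,E_0)\le\eps\}$. The set $E_0$ is closed. By compactness it is nonempty, and for every $\eps>0$
\begin{equation}\label{negl}
\mu(\Bc(0,r)\setminus G_\eps)=o(S(r)).
\end{equation}

\begin{lemma}\label{E0}
Every $\theta\in E_0$ is a Julia direction and, if $\lambda(f)>0$, a Borel direction of order $\lambda(f)$.
\end{lemma}

\begin{proof}
Suppose that three values are taken only finitely often in $Z_{2\eps}(\theta)$. Let $Z$ be the closure of $Z_\eps(\theta)$. By Montel's theorem there are $\tau\in(0,1)$ and $r_0\ge e$ such that $|f|\le2$ on $B(z,\tau|z|)$ whenever $z\in Z$, $|z|\ge r_0$ and $|f(z)|=1$. By \eqref{jensen}, the measure of $Z\cap\{x\le|z|\le ex\}$ is bounded in $x$.

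Take $k,q$ from Lemma \ref{growth}. Let $x(r)$ be the largest modulus in $[r_0,r/k]$ of a point of $Z$ with $|f|=1$, and put $x(r)=r_0$ if there is no such point. Then $\mu(Z\cap\Bc(0,r))=O(\log x(r))$. If $x=x(r)\to\infty$, Lemma \ref{growth} applied to $f/2$ gives
$$S(r)\log k\ge T(kx,f)-T(x,f)\ge(q-1)T(x,f)-O(1),$$
so that $\log x(r)=o(S(r))$. The same is clear if $x(r)$ is bounded. Hence $\theta\notin E_0$.

Suppose next that $\theta$ is not a Borel direction of order $\lambda(f)>0$. Then $n(r,Z_{2\eps}(\theta),f=b)=O(r^\sigma)$ for three values $b$, some $\eps>0$ and some $0<\sigma<\lambda(f)$. Lemma \ref{fill}, applied to $O(\log r)$ disks, gives $\mu(Z_\eps(\theta)\cap\Bc(0,r))=O(r^\sigma\log r)$. This is $o(S(r))$ by \eqref{cartan}, so again $\theta\notin E_0$.
\end{proof}

Put $\Psi(r)=r\exp\sqrt{\log r}$ and
$$\Sigma(r,\tau)=\Bigl\{z\ne0:\ |f(z)|\le M(r),\ \sup_{B(z,\tau|z|)}|f|>2M(r)\Bigr\}.$$
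For $\tau<1$, every point of $\Sigma(r,\tau)$ has modulus greater than $r/2$.

\begin{lemma}\label{twopoints}
Let $0<\eps\le1/2$ and $0<\tau<1$. For all large $r$, the set $\Sigma(r,\tau)\cap G_\eps\cap\Bc(0,\Psi(r))$ contains points $z_1,z_2$ with
$$|z_1-z_2|\ge\frac{\eps}{10}\max\{|z_1|,|z_2|\}.$$
\end{lemma}

\begin{proof}
Suppose that this fails along a sequence $r\to\infty$. Put $t=\log r$ and $W=M(r)$. Constants may depend on $f,\eps,\tau$, but not on $r$.

The set in question lies in a disk $D=B(\zeta,\eps|\zeta|/5)$ with $\zeta\ne0$. Arguments in $\overline D$ differ from $\arg\zeta$ by less than $\eps/4$. So we can choose $G\in\{G_\eps,G_{\eps/2}\}$ with $\overline D\cap\partial G=\emptyset$. The closed set $G^*=G\setminus D$ then meets every circle about $0$. Moreover, each of its points is a limit of points of $G^*$ of larger modulus, as one sees by moving radially or along $\partial D$. By the choice of $D$,
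\begin{equation}\label{flat}
z\in G^*,\ 0<|z|\le\Psi(r),\ |f(z)|\le W\ \Longrightarrow\ |f|\le2W\text{ on }B(z,\tau|z|).
\end{equation}

{\bf Step 1.} We find $y$ and $\rho=t^2y$ with $r<y<\rho\le\Psi(r)$ such that
\begin{equation}\label{gap}
|f|>W\quad\text{on }G\cap\{y\le|z|\le\rho\}.
\end{equation}
Choose $r\le r_1<r_2\le\Psi(r)$ with $\log(r_2/r_1)=\sqrt t/3$ so that the annulus $r_1\le|z|\le r_2$ misses $D$. Put $K=\log M(er_1)$. If $z\in G\cap\supp\mu$ lies in this annulus, then $\mu(\Bc(z,\tau|z|/e))\le\log2W$ by \eqref{flat} and \eqref{jensen}. With \eqref{negl} we obtain
$$S(r_2)\le S(r_1)+C\sqrt t\,K+o(S(r_2)).$$
Since $S(r_1)\le T(er_1,f)\le K$, it follows from \eqref{cartan} that $T(r_2,f)\le Ct^2K$.

Let $g=f/(2W)$. As $\log M$ is convex in $\log r$, we have $K-\log W\ge K-\log M(r_1)\ge K/(2t)$, and $K/t\to\infty$. Thus $T(6r_1,g)\ge\frac13\log M(er_1,g)\ge K/(7t)$, and so
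\begin{equation}\label{ratio}
0<T(r_2,g)\le Ct^3\,T(6r_1,g).
\end{equation}
Take $k,q$ from Lemma \ref{growth} and put $y_j=6r_1(kt^2)^j$. The largest $p$ with $y_p\le r_2$ satisfies $p\ge c\sqrt t/\log t$. If \eqref{gap} fails for $y=y_j$, where $j<p$, then $T(y_{j+1},g)\ge qT(y_j,g)$ by \eqref{flat} and Lemma \ref{growth}. If it failed for all $j<p$, then \eqref{ratio} would give $q^p\le Ct^3$, which is false for large $r$.

{\bf Step 2.} We show that a normalized Cauchy transform of $\mu$ is small on a disk. Let $z^*$ be a point of largest modulus $s$ in
$$\{z\in G^*:|z|\le\rho,\ |f(z)|\le W\}.$$
Then $r\le s<y$. Since $z^*$ is a limit of points of $G^*$ of larger modulus, $|f(z^*)|=W$. By \eqref{flat}, Schwarz's lemma and Cauchy's estimate,
\begin{equation}\label{logder}
|f|\ge W/2>1\quad\text{and}\quad|f'/f|\le C/s\qquad\text{on }B(z^*,\tau s/6).
\end{equation}

Let $\mu'$ and $\mu''$ be the restrictions of $\mu$ to $\Bc(0,\rho)\cap G$ and to $\Bc(0,\rho)\setminus G$. The support of $\mu'$ lies in $\Bc(0,s)\cup\overline D$, and by \eqref{gap} also in $\Bc(0,y)$. Put
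$$\Lambda=\int\min\Bigl\{1,\frac s{|\xi|}\Bigr\}\,d\mu'(\xi)=s\int_s^\infty\mu'(\Bc(0,x))\frac{dx}{x^2}.$$
By \eqref{negl}, $\mu''(\Bc(0,x))=o(\mu'(\Bc(0,x)))$ uniformly for $x\ge r$. Consequently
\begin{equation}\label{Lambda}
\Lambda\to\infty,\qquad\Lambda\ge\frac{sS(\rho)}{2y},\qquad\int\min\Bigl\{1,\frac s{|\xi|}\Bigr\}\,d\mu''(\xi)=o(\Lambda).
\end{equation}
The function
$$H(z)=\log^+|f(z)|+\int_{\Bc(0,\rho)}\log\frac{2\rho}{|z-\xi|}\,d\mu(\xi)$$
is harmonic and nonnegative in $B(0,\rho)$, and $H(0)=T(\rho,f)+S(\rho)\log2\le CtS(\rho)$. Harnack's inequality and \eqref{Lambda} give
$$s|\nabla H|\le CstS(\rho)/\rho\le C\Lambda/t\qquad\text{on }B(0,\rho/2).$$
For $z\in B(z^*,\tau s/12)$, differentiation yields
$$\int\frac{d\mu'(\xi)}{z-\xi}=\frac{f'(z)}{f(z)}-\int\frac{d\mu''(\xi)}{z-\xi}-2\frac{\partial H}{\partial z}.$$
By \eqref{logder}, $\supp\mu$ misses $B(z^*,\tau s/6)$. So $s/|z-\xi|\le C\min\{1,s/|\xi|\}$ in these integrals, and all three terms on the right are $o(\Lambda/s)$. Let $\nu$ be the image of $\mu'/\Lambda$ under $\xi\mapsto\xi/s$. We have shown that
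\begin{equation}\label{cauchy}
\hat\nu(z):=\int\frac{d\nu(\xi)}{z-\xi}\to0\quad\text{uniformly on }B(z^*/s,\tau/12).
\end{equation}

{\bf Step 3.} The measure $\nu$ is supported in $\Bc(0,1)\cup s^{-1}\overline D$, and it satisfies $\int\min\{1,1/|\xi|\}\,d\nu=1$. We pass to subsequences freely. Thus $z^*/s\to z_0$ with $|z_0|=1$, and $\zeta/s\to\zeta_0\in\hat\C$.

Suppose that $\zeta_0\ne\infty$. Then $\nu$ tends weakly to a nonzero finite measure $\nu_0$ on $\Bc(0,1)\cup\Bc(\zeta_0,\eps|\zeta_0|/5)$. The complement of these two closed disks is connected. Its closure contains $z_0$, because $z_0$ is interior to neither disk. By \eqref{cauchy} and the identity theorem, $\hat\nu_0=0$ on this complement. But $z\hat\nu_0(z)\to\nu_0(\C)>0$ as $z\to\infty$, a contradiction.

Suppose that $\zeta_0=\infty$. Then the restriction of $\nu$ to $\Bc(0,1)$ tends weakly to a measure $\nu_0$, and $\int_{s^{-1}\overline D}\xi^{-1}d\nu\to\gamma\in\C$. Since arguments in $\overline D$ differ from $\arg\zeta$ by less than $1/8$,
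$$|\gamma|\ge\tfrac12\bigl(1-\nu_0(\C)\bigr).$$
Now $\hat\nu\to\hat\nu_0-\gamma$ locally uniformly in $|z|>1$, and the limit vanishes identically by \eqref{cauchy}. Its expansion at $\infty$ gives $\gamma=0$ and $\nu_0(\C)=0$, again a contradiction.
\end{proof}

Call $\{w,w'\}\subset\C$ an \emph{$\eps$-pair} if $|w-w'|\ge\frac\eps{20}\max\{|w|,|w'|\}>0$.

\begin{lemma}\label{pull}
For $0<\eps\le1/2$ there is $r(\eps)$ with the following property. Let $\{w,w'\}$ be an $(\eps/2)$-pair with $\max\{|w|,|w'|\}=M(r)$, where $r\ge r(\eps)$. Then there is an $\eps$-pair in
$$f^{-1}(\{w,w'\})\cap G_{2\eps}\cap\{r/4\le|z|\le2\Psi(r)\}.$$
\end{lemma}

\begin{proof}
Suppose that $|f(z)|\le M(r)$ and that $f$ omits $w$ and $w'$ in $B(z,\eps|z|/100)$. Schottky's theorem for $(f-w)/(w'-w)$ gives $|f|\le C(\eps)M(r)$ on $B(z,\eps|z|/200)$. By Schwarz's lemma, $z\notin\Sigma(r,\tau)$ for some $\tau$ depending only on $\eps$.

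Apply Lemma \ref{twopoints} with this $\tau$. Each of the two disks $B(z_j,\eps|z_j|/100)$ then contains a preimage of $w$ or of $w'$. These two preimages form the required pair.
\end{proof}

\subsection{Proof of Theorem \ref{slow}}

We slow the orbit down by repeating loops, a device of Rippon and Stallard \cite{RSslow}. The set $E$ is closed, and it is nonempty by Theorem \ref{main} or Lemma \ref{E0}. Choose $\theta_k\in E$ so that $E$ is the set of limit points of the sequence $\{\theta_k\}$, and put $Z^k=Z_{1/k}(\theta_k)$. Every finite value of sufficiently large modulus is taken infinitely often in $Z^k$. Since $f$ is open, we have the following property.
\begin{itemize}
\item[$(*)$] If a compact set $K\subset\C$ is far enough from $0$, depending on $k$, then for every $x$ there is a compact set $Y\subset Z^k\cap\{|z|>x\}$ with $f(Y)\supset K$.
\end{itemize}

{\bf Case A.} $f$ satisfies \eqref{three} or \eqref{two}. Choose $\eps(r)\ge1/\log r$ so that Theorem \ref{main} applies, and take the sets $X_n$ in \eqref{ladder}. Suppose that their arguments tend to $\theta$ along a subsequence. Of any three given values, one is taken at least $m_\eps(R_n)$ times in infinitely many of the corresponding $R_n$-disks. These disks lie in $B(0,2R_n)$, and $m_\eps(R_n)\ge c^*T(R_n,f)/(\log R_n)^4$. So $\theta$ is a Julia direction, and a Borel direction of order $\lambda(f)$ if $\lambda(f)>0$. Thus $\theta\in E$.

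By $(*)$ there are $p_1<p_2<\cdots$ and, for each $k$, three disjoint compact subsets of $Z^k\cap\{|z|>k\}$ whose images all contain $X_{p_k}$. By \eqref{ladder}, one of the three, say $Y_k$, lies in $f(X_{q_k})$ for some $q_k\ge p_k$. Let the $k$-th stage consist of $N_k\ge1$ copies of the loop
$$X_{p_k},\ X_{p_k+1},\ \dots,\ X_{q_k},\ Y_k,$$
followed by $X_{p_k},\dots,X_{p_{k+1}-1}$. Choose $N_k$ so large that all the sets of stage $k+1$ lie in $B(0,b_n)$ for $n\ge N_k$. Apply Lemma \ref{chain} to the stages in succession. The resulting point $a\in I(f)\cap J(f)$ satisfies $|f^n(a)|\le b_n$ after the first stage. Its orbit lies in the sets $X_n$ and $Y_k$ and visits every $Y_k$, so $\Theta(a)=E$.

{\bf Case B.} $f$ is entire. By Case A we may assume that $\lambda(f)=0$ and that $E$ is the set of all Julia directions. Put $\eps_k=2^{-k}$. Choose a rapidly increasing sequence $r_k\ge r(\eps_k)$ so that $2\Psi(r)\le M(r)/2$ for $r\ge r_1$, and so that
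$$K_k=\{r_k/4\le|z|\le M(r_{k+1})\}$$
meets $J(f)$ and is admissible in $(*)$. Take compact sets $Y_k,Y_k'$ in $Z^k\cap\{|z|>M(r_k)\}$ whose images both contain $K_k$, with $\min_{Y_k'}|z|\ge2\max_{Y_k}|z|$.

Any $w\in K_k$ has preimages in $Y_k$ and in $Y_k'$, and they form an $\eps_k$-pair. Pull this pair back by Lemma \ref{pull} for as long as its larger modulus is at least $M(r_k)$. That modulus is at least halved at each step. We obtain an orbit segment $z,\dots,f^{j-1}(z)$ with $f^j(z)=w$, which we call a $k$-loop. Its length $j$ is bounded in terms of $k$. It starts in $\{r_k/4\le|z|\le M(r_k)\}$, which lies in $K_k$ and, for $k>1$, in $K_{k-1}$. It ends in $Y_k\cup Y_k'$, and it stays in the compact set
$$H_k=(G_{2\eps_k}\cup Y_k\cup Y_k')\cap\Bigl\{r_k/4\le|z|\le\max_{\xi\in Y_k'}|\xi|\Bigr\}.$$

Choose $N_k\ge1$ with $H_{k+1}\subset B(0,b_n)$ for $n\ge N_k$. Working backwards from a point of $J(f)\cap K_l$, we find $a_l\in J(f)\cap K_1$ whose orbit begins with $N_k$ successive $k$-loops for $k=1,\dots,l$ in turn. Along a diagonal subsequence, $a_l\to a\in J(f)$ and the length of each loop is eventually constant. The orbit of $a$ then passes through the sets $H_k$ in order, spends at least $N_k$ steps in $H_k$, and visits every $Y_k\cup Y_k'$. Since $E_0\subset E$ by Lemma \ref{E0}, the point $a$ is as required. \qed

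\subsection{Proof of Theorem \ref{fast}}

Put $\Phi(x)=x\exp(3\sqrt{\log x})$. Since $\log M(x)$ is convex in $\log x$ and $\log M(x)/\log x\to\infty$, for large $x$ we have
$$\log M(\Psi(x))-\log M(x)\ge\frac{\log M(x)}{2\sqrt{\log x}}\ge3\sqrt{\log M(x)}.$$
So we can fix $R\ge r(1/2)$ such that, for $x\ge R$,
\begin{equation}\label{absorb}
M(x)\ge2x,\qquad\Phi(M(x))\le M(\Psi(x)),\qquad2\Psi(\Psi(x))\le\Phi(x).
\end{equation}
Choose $\eps_n\to0$ with $\eps_0=1/2$, $\eps_{n+1}\in\{\eps_n,\eps_n/2\}$ and $M^n(R)\ge r(\eps_n)$.

Since $A(f)\cap J(f)\ne\emptyset$, there are $\zeta,\zeta'\in J(f)$ with $|f^n(\zeta)|\ge M^n(R)$ and $|f^n(\zeta')|\ge M^{n+1}(|\zeta|)$ for all $n\ge0$. Put $R'=|\zeta'|$ and
$$A_n=J(f)\cap\{M^n(R)\le|z|\le\Phi(M^n(R'))\}.$$
Since $|f^l(\zeta')|\ge2|f^l(\zeta)|$, the points $f^l(\zeta)$ and $f^l(\zeta')$ form an $\eps_l$-pair in $A_l$.

Consider any $\eps_{n+1}$-pair in $A_{n+1}$, and let $M(r)$ be its larger modulus. By \eqref{absorb},
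$$M^n(R)\le r\le\Psi(M^n(R')).$$
Lemma \ref{pull} gives an $\eps_n$-pair of preimages in $G_{2\eps_n}$, with moduli at most $2\Psi(r)\le\Phi(M^n(R'))$. These preimages lie in $J(f)$, and their moduli are at least $M^n(R)$ by the maximum principle. So they lie in $A_n$.

By downward induction, for each $l$ there is a point $a_l$ with $f^n(a_l)\in A_n\cap G_{2\eps_n}$ for $0\le n<l$. These sets are compact. Hence a limit point $a$ of $\{a_l\}$ satisfies $f^n(a)\in A_n\cap G_{2\eps_n}$ for all $n$. Thus $a\in A(f)\cap J(f)$ and $\Theta(a)\subset E_0$, and Lemma \ref{E0} completes the proof. \qed

\section{Proof of Theorem \ref{sharp}}

(i) Put $\beta=(2N-1)/\pi^2$, $t_n=\sqrt{2n/\beta}$ and
$$f(z)=z^N\prod_{n=1}^\infty\frac{1-ze^{-t_n}}{1+ze^{-t_n}}.$$
Products of this kind are familiar in the theory of filling disks; compare \cite{Rossi,FR}. What matters here is the balance between the product and the factor $z^N$. We have $\log|f(e^{t+i\theta})|=Nt+\sum_nk_\theta(t_n-t)$, where
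$$k_\theta(x)=\frac12\log\frac{\cosh x-\cos\theta}{\cosh x+\cos\theta}=-2\sum_{j\ \mathrm{odd}}\frac{e^{-j|x|}\cos j\theta}j.$$
Fix $\theta$ with $0<|\theta|<\pi$. The function $k_\theta$ is even, decays exponentially and has bounded variation, and
$$\int_{-\infty}^\infty k_\theta(x)\,dx=-4\sum_{j\ \mathrm{odd}}\frac{\cos j\theta}{j^2}=\pi\Bigl(|\theta|-\frac\pi2\Bigr).$$
The number of $t_n$ in $[0,x]$ is $\beta x^2/2+O(1)$. Integration by parts therefore gives, as $t\to\infty$,
\begin{align*}
\log|f(e^{t+i\theta})|&=Nt+\beta\int_0^\infty k_\theta(x-t)\,x\,dx+O(1)\\
&=\Bigl(\frac12+\pi\beta|\theta|\Bigr)t+O(1).
\end{align*}
Also, $|f(re^{i\theta})|$ increases with $|\theta|\in[0,\pi]$. It follows that $f\to\infty$ uniformly outside each angle about the positive real axis, so no $\theta\ne0$ is a Julia direction. It also follows that
$$|f(z)|\le|z|^{3/4}\quad\text{for large $z$ with }|\arg z|\le\frac1{5\pi\beta}.$$
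Hence no $a\in I(f)$ has $\Theta(a)=\{0\}$.

By Parseval's identity, the mean of $|k_\theta(x)|$ over $\theta$ is $O(e^{-|x|})$. So $m(r,1/f)=O(\log r)$, and
$$T(r,f)=N(r,1/f)+O(\log r)\sim\frac\beta6(\log r)^3.$$
Finally, take $\eps(r)=(\log r)^{-1/4}$, so that $m_\eps(r)\to\infty$. The covering argument for \eqref{heavy}, together with \eqref{cartan} and Lemma \ref{fill}, gives a filling sequence.

(ii) The classical product $f(z)=\prod_{n\ge1}(1-ze^{-n})^N$ satisfies $T(r,f)\sim\frac N2(\log r)^2$. It tends to $\infty$ outside the disks $B(e^n,e^n/10)$. By Rouch\'e's theorem, for large $n$ each value in $\Bc(0,1)$ is taken exactly $N$ times in the $n$-th disk. A disk $B(z,|z|/10)$ meets at most one of these disks, so there is no filling sequence.

(iii) Let $f(z)=\prod_{k\ge1}(1-(z/a_k)^{p_k})$, where $a_1=1$, $p_k=\lceil e^{a_k}\rceil$ and
$$a_{k+1}>20a_k+8\prod_{j\le k}\bigl(1+(4a_k/a_j)^{p_j}\bigr).$$
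Then $f$ is entire of infinite order, and $M(4a_k)<a_{k+1}/4$. Outside the annuli $a_k/2\le|z|\le2a_k$ we have $f(z)\to\infty$. So all but finitely many disks of a filling sequence lie in the annuli $a_k/4\le|z|\le4a_k$. No point of one of the latter annuli is mapped into a later one. Hence an orbit that stays in them is bounded. \qed

\section{Remarks}

The lower order in Theorem \ref{slow} cannot in general be replaced by a larger number. To see this, take rapidly increasing $a_k>0$, put $s_k=a_{k+1}^{1/4}$, and let
$$f(z)=\frac1{\cosh\sqrt z}\prod_{j=1}^\infty\Bigl(\frac{a_j-z}{a_j+z}\Bigr)^{\lfloor a_j^{3/4}\rfloor}.$$
The product of the factors with $j>k$ is bounded on $\Bc(0,s_k)$ by an absolute constant. The rest of $f$ is bounded in the angle $|\arg z|\le3\pi/4$ in terms of $a_1,\dots,a_k$. So we can choose $a_{k+1}$ such that $T(s_k,f)=O(\sqrt{s_k})$, and such that $|f|\le s_k$ on the part of this angle in $\Bc(0,s_k)$. Then $f$ has lower order $1/2$ and order at least $3/4$, and no orbit escapes within the angle.

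In the left half-plane, $|1/f|\le e^{\sqrt{|z|}}$. The functions $f$ and $1/f$ have the same measure $\mu$, so \eqref{jensen} gives $\mu(Z\cap B(0,r))=O(\sqrt r)$ for each smaller angle $Z$ there. By Cartan's formula, this quantity is the mean of $n(r,Z,f=e^{i\phi})$ over $\phi$. Summing over $r=2^j$, we see that $n(r,Z,f=e^{i\phi})=O(\sqrt r\log^2r)$ for almost every $\phi$. Thus all Borel directions of order greater than $1/2$ lie in $[-\pi/2,\pi/2]$, and no set $\Theta(a)$ consists of such directions.

Conditions \eqref{three} and \eqref{two} are sharp as growth conditions, in the sense of Theorem \ref{sharp}. We have not characterized the individual functions of smaller growth that have an orbit through a filling sequence.

\end{document}
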